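\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theor}{Theorem}[section]
\newtheorem{prop}[theor]{Proposition}
\newtheorem{lemma}[theor]{Lemma}
\newtheorem{cor}[theor]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[theor]{Definition}
\newtheorem{exa}[theor]{Example}
\newtheorem{rem}[theor]{Remark}
\newtheorem{conven}[theor]{Convention}

\newcommand{\rk}{\mathop{\rm rk}\nolimits}
\def\C{\mathbb C}
\def\K{\mathbb K}
\def\PP{\mathbb P}
\def\O{\mathcal O}

\begin{document}

\begin{center}{\Large\sc Castelnuovo's bound for families of linear series, and excess secant planes}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{2ex}

\begin{quote}\small
{\sc Abstract.} We find the largest dimension of a family of birational linear series $g^r_d$ on a curve of genus $g$, for all $g$, $r$ and $d$. A $w$-dimensional family exists on some curve if and only if $w\le g\le\pi(d+w,r+w)$, where $\pi$ is Castelnuovo's number. This replaces the Accola--Griffiths--Harris estimate with a sharp one. For $r\ge3$, we prove that an extremal family of special series consists of the inner projections of a single projective curve. The main tool is a rank estimate for confluent Vandermonde type matrices along their degeneracy loci. It also bounds the families of secant planes of an arbitrary projective curve.
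\end{quote}

\tableofcontents

\section{Introduction}

{\bf The question: how many projective models can a curve have?} Let $C$ be a smooth connected projective complex curve of genus $g$. The line bundles of degree $d$ with at least $r+1$ independent sections form the variety $W^r_d(C)$. We write line bundles additively and put $W_d:=W^0_d(C)$.

For a general curve, the dimension of $W^r_d(C)$ is given by the Brill--Noether theorem. For an arbitrary curve, it is bounded by the theorems of Martens and Mumford \cite[IV.5]{acgh}, whose extremal examples mostly come from base points and coverings. Excluding these two sources, we are left with the following families.

\begin{conven}
A base point free line bundle $L$ is {\it simple} if either $h^0(L)\ge3$ and $|L|$ maps $C$ birationally onto its image, or $h^0(L)=2$ and the map $C\to\PP^1$ is not a composition of two maps of degree greater than 1. A {\it simple family} is an irreducible closed subset of $W^r_d(C)$ whose general member is simple.
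\end{conven}

Any other base point free complete series of positive dimension is pulled back from a simple one on a curve covered by $C$. Given $g$, $r$ and $d$, how large can the dimension $w$ of a simple family be?

For $w=0$ and $r\ge2$, the existence of such a family is the classical problem of Castelnuovo. The answer is $g\le\pi(d,r)$, where
$$\pi(d,r):=\sum_{j\ge0}\bigl(d-r-j(r-1)\bigr)_+,\qquad a_+:=\max(a,0).$$
For $w>0$ and special birational series, the standard estimate is the Accola--Griffiths--Harris theorem \cite[p.~73]{harris}:
\begin{equation}\label{agh}
w\le 2d-3r+1-g\ \mbox{ if }g\le d,\qquad w\le d-3r+1\ \mbox{ if }g\ge d.
\end{equation}
It is a basic tool in the study of Hilbert schemes of curves, see e.g. \cite{kkl}. However, it ignores the genus in the whole range $d<g\le\pi(d,r)$.

There is an evident way to produce a $w$-dimensional family: take a curve of degree $d+w$ in $\PP^{r+w}$ and project it from $w$ variable points of itself. We prove that no other construction does better.

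\begin{theor}[\ref{mainbound}]\label{introbound}
Let $d\ge r\ge1$, $w\ge0$ and $r+w\ge2$. There exists a curve $C$ of genus $g$ with a $w$-dimensional simple family in $W^r_d(C)$ if and only if
$$w\le g\le\pi(d+w,r+w).$$
In particular, for $r\ge2$ and $d-r<g\le\pi(d,r)$, the largest possible dimension is
\begin{equation}\label{wmax}
1-r+\max_{l\ge2}\left\lfloor\frac{l(d-r)-g}{l(l-1)/2}\right\rfloor.
\end{equation}
\end{theor}

\begin{rem}
1. The first bound in \eqref{agh} is the term $l=2$ of \eqref{wmax}. The second is never attained with $w>0$ and $g>d$. For space curves of degree 100 and genus 400, it gives $w\le92$, while the true maximum is 11.

2. Genus bounds for curves with several distinct series go back to Accola \cite{accola}; see also \cite{chc}. They can be applied to finitely many members of a family, but do not take its dimension into account. The case $r=w=1$, where the bound is $g\le d(d-1)/2$, is known, see \cite{accola, copinf}. We know of no earlier source for the general statement.

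3. The estimate \eqref{agh} comes from the tangent space to $W^r_d(C)$, whereas Theorem \ref{introbound} is false for tangent spaces. For $d\ge3$, a general section of a quadric cone in $\PP^3$ by a surface of degree $d$ has genus $(d-1)^2>\pi(d+1,2)$. Yet $W^1_d$ has a one-dimensional tangent space at the pencil cut out by the rulings.
\end{rem}

{\bf Extremal families.} The numbers in Theorem \ref{introbound} suggest that a family close to the bound really comes from a curve in $\PP^{r+w}$. For $r\ge3$, we reconstruct this curve.

\begin{theor}[\ref{mainextr}]\label{introextr}
Let $W\subset W^r_d(C)$ be a simple family of dimension $w$. If $r\ge3$ and $g>\pi(d+w-1,r+w)+1$, then $W=L_0-W_w$ for a simple line bundle $L_0$ of degree $d+w$ with $h^0(L_0)=r+w+1$.
\end{theor}

\begin{rem}
1. The condition on the genus holds whenever the bound is attained by special series, i.e. $g=\pi(d+w,r+w)>d-r$.

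2. The statement fails for $r=1$: a general curve of genus 5 has a one-dimensional $W^1_4$ and no $g^2_5$. We do not settle the case $r=2$ of this classification.
\end{rem}

{\bf Reduction to ranks of evaluation matrices.} A divisor $D$ moves in a linear series exactly when the matrix of values of holomorphic forms on $D$ has dependent rows. If the dependence persists along a family of divisors, we can differentiate it. The $j$-th derivatives give dependences between the rows of the confluent matrix of the divisor $(j+1)D$. For large $j$ this matrix has rank $g$, so counting the dependences bounds the genus.

This is the pattern of Chern's bound for the rank of a web \cite{cg}, with the difference that our relations have variable coefficients. The argument applies to any finite-dimensional space $V$ of sections of a line bundle, for instance to a space of monomials on the line.

\vspace{1ex}

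{\bf Secant planes.} Call an effective divisor {\it dependent} if it fails to impose independent conditions on $V$, and a {\it circuit} if it is minimal with this property. For $\dim V=m$, dependent divisors of degree $k$ correspond to $k$-secant $(k-2)$-planes of a curve in $\PP^{m-1}$, and their expected dimension is $2k-1-m$. The same method gives a Clifford type inequality for them, with no assumptions on $C$ or $V$.

\begin{theor}[\ref{mainsec}]
A family of circuits of degree $k$ has dimension at most $\max(2k-1-m,\;k/2)$.
\end{theor}

\begin{rem}
1. Thus an excess component of codimension $c$ is obtained by adding free points to circuits of degree at most $2c$ (Corollary \ref{cormm}). For the canonical series, results of this kind are due to Martens, Mumford, Keem and Coppens, see \cite[IV.5]{acgh} and \cite{coprem}. For other complete series, see \cite{as, baj}.

2. If $V$ is spanned by monomials, dependent divisors form the Vandermonde varieties of \cite{fs}. As a special case, any $c$ distinct complete symmetric polynomials in at least $2c-1$ variables form a regular sequence (Corollary \ref{corh}). The same statement for power sums was proved in \cite{css}, where this analogue is mentioned but not pursued.
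\end{rem}

Section 2 contains the rank estimates. Theorems \ref{introbound} and \ref{introextr} are proved in Sections 3 and 4, and secant planes are treated in Section 5.

\section{Ranks of confluent evaluation matrices}

Let $V$ be an $m$-dimensional space of sections of a line bundle on $C$. For an effective divisor $D=\sum_{i=1}^s m_ix_i$ with distinct $x_i$ and $m_i\ge1$, put $\bar D:=\sum_i x_i$, and let $V(-D)\subset V$ be the subspace of sections vanishing on $D$.

Choose a rational function $t$ which is regular and unramified at all $x_i$, and a rational section of the line bundle with no zeros or poles at these points. Dividing by this section, we regard the elements of $V$ as functions, and differentiate them with respect to $t$.

\begin{defin}
Let $\Phi$ be the row vector formed by a basis of $V$. The {\it evaluation matrix} $M(D)$ has the rows
$$\Phi^{(l)}(x_i),\qquad 1\le i\le s,\quad 0\le l<m_i.$$
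Thus $\rk M(D)=m-\dim V(-D)$. The {\it corank} of $D$ is $\deg D-\rk M(D)$.
\end{defin}

\begin{exa}\label{exacan}
1. If $V$ is spanned by monomials $t^a$, then $M(D)$ is a confluent generalized Vandermonde matrix.

2. If $V=H^0(K_C)$, then $m=g$, and the corank of $D$ is $h^0(D)-1$ by the Riemann--Roch theorem.
\end{exa}

For subspaces $A,B$ of a commutative algebra, $AB$ denotes the span of all products $ab$ with $a\in A$, $b\in B$. Vectors in $\C^s$ are multiplied coordinatewise, and orthogonality refers to the form $\sum_i a_ib_i$.

\begin{defin}\label{defRT}
Let $D_u=\sum_i m_ix_i(u)$ be a deformation of $D=D_o$, where the $x_i$ are holomorphic maps to $C$ from a germ of a complex manifold $(U,o)$.

1. The {\it space of velocities} $T\subset\C^s$ consists of the vectors $\bigl(\partial_v(t\circ x_i)\bigr)_i$ for $v\in T_oU$.

2. A {\it relation} is a collection of holomorphic functions $c_{il}$ on $U$ such that
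\begin{equation}\label{relation}
\sum_{i=1}^s\sum_{l<m_i}c_{il}(u)\,\phi^{(l)}\bigl(x_i(u)\bigr)=0\quad\mbox{for all }\phi\in V,\ u\in U.
\end{equation}
Its {\it leading vector} is $(c_{i,m_i-1}(o))_i$. The leading vectors of all relations form a subspace $R\subset\C^s$.
\end{defin}

\begin{prop}\label{rankstep}
For every $j\ge0$, with the convention $RT^0=R$, we have
$$\rk M(D+j\bar D)-\rk M\bigl(D+(j-1)\bar D\bigr)\le s-\dim RT^j.$$
\end{prop}

\begin{proof}
The left hand side is the rank of the map
$$V\bigl(-D-(j-1)\bar D\bigr)\to\C^s,\qquad \phi\mapsto\bigl(\phi^{(m_i+j-1)}(x_i)\bigr)_i.$$
Take $\phi$ in its domain, differentiate \eqref{relation} along vector fields $v_1,\dots,v_j$, and evaluate at $o$. The result is a linear combination of the numbers $\phi^{(l)}(x_i)$ with $l\le m_i+j-1$, which vanish for $l<m_i+j-1$. The top order is reached only if all $j$ derivatives fall on $\phi^{(m_i-1)}$. Hence
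$$\sum_i c_{i,m_i-1}\,\partial_{v_1}(t\circ x_i)\cdots\partial_{v_j}(t\circ x_i)\,\phi^{(m_i+j-1)}(x_i)=0$$
at $o$. So the image of the map is orthogonal to $RT^j$.
\end{proof}

To estimate the growth of $RT^j$, we use a special case of the linear Kneser theorem of Hou, Leung and Xiang \cite{hlx}. We include its short proof.

\begin{lemma}\label{kneser}
Let $E/F$ be a field extension of degree $d$ with no proper intermediate fields. For nonzero $F$-subspaces $A,B\subset E$, we have
$$\dim AB\ge\min(d,\ \dim A+\dim B-1).$$
\end{lemma}

\begin{proof}
Use induction on $\dim B$, the case $\dim B=1$ being clear. After rescaling, $1\in B$. If $AB\subset A$, then $A$ is a vector space over the field $F[B]\ne F$, so $A=E$. Otherwise choose $a\in A$ with $aB\not\subset A$, and put $A':=A+aB$ and $B':=B\cap a^{-1}A$. Then $1\in B'\subsetneq B$, $A'B'\subset AB$, and $\dim A'+\dim B'=\dim A+\dim B$. Apply the induction hypothesis to $A'$ and $B'$.
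\end{proof}

Let $X$ be an irreducible locally closed subset of the symmetric power $C^{(d)}$ whose general member is reduced. The incidence variety $I:=\{(D,x)\mid D\in X,\ x\in D\}$ is an unramified $d$-sheeted covering over a smooth dense open subset of $X$. We call its monodromy group the {\it monodromy of $X$}. A neighborhood of a general $D\in X$ is a deformation of $D$, and so defines subspaces $R,T\subset\C^d$.

\begin{theor}\label{mainrank}
Assume that $X$ has dimension $n\ge2$ and primitive monodromy, and that its general member has corank $r\ge1$. Let $\kappa_j$ be the value of $\dim RT^j$ at a general point of $X$. Then:

1. $m\le\sum_{j\ge0}(d-\kappa_j)$;

2. $\kappa_0=r$ and $\kappa_{j+1}\ge\min(d,\ \kappa_j+n-1)$;

3. $m\le\sum_{j\ge0}\bigl(d-r-j(n-1)\bigr)_+$.
\end{theor}

\begin{proof}
Shrink $X$ so that it is smooth, the covering $p:I\to X$ is unramified, the corank is constant, and the same function $t$ and trivialization suit all $D\in X$. The fibers of $p_*\O_I$ are the algebras $\C^d$.

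The spaces $R$ form an algebraic subbundle of $p_*\O_I$ of rank $r$. Indeed, they are the kernels of the constant rank map sending $c$ to the functional $\phi\mapsto\sum_i c_i\phi(x_i)$ on $V$. The spaces $T$ form an algebraic subbundle of rank $n$, because the functions $t\circ x_i$ are local coordinates on $C^{(d)}$.

The generic fibers of these bundles are subspaces of the field $E=\C(I)$ over $F=\C(X)$, and $\kappa_j$ is the $F$-dimension of the corresponding product. Since the monodromy is primitive, $E/F$ has no proper intermediate fields. So Lemma \ref{kneser} gives part 2.

For part 1, take a very general $D\in X$ and add up the inequalities of Proposition \ref{rankstep}, using $\bar D=D$ and $\rk M(jD)=m$ for large $j$. Part 3 follows from the first two.
\end{proof}

\section{The genus of a curve with a simple family}

We shall use the explicit form of the bound,
\begin{equation}\label{piw}
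\pi(d+w,r+w)=\sum_{j\ge0}\bigl(d-r-j(r+w-1)\bigr)_+ .
\end{equation}
Note that it is nonincreasing in $r$ and in $w$.

\begin{theor}\label{mainbound}
Let $d\ge r\ge1$, $w\ge0$ and $r+w\ge2$.

1. If $W^r_d(C)$ contains a simple family $W$ of dimension $w$, then $w\le g\le\pi(d+w,r+w)$.

2. Conversely, for every $g$ in this range, some curve of genus $g$ has such a family.

3. For $r\ge2$ and $d-r<g\le\pi(d,r)$, the largest possible $w$ is given by \eqref{wmax}.
\end{theor}

\begin{proof}
1. The inequality $w\le g$ is clear. By the monotonicity of \eqref{piw}, we may increase $r$ and assume that $h^0(L)=r+1$ for general $L\in W$. Choose a smooth dense open subset $W^\circ\subset W$ consisting of simple bundles with $h^0=r+1$. Let $X$ be the set of reduced divisors whose classes lie in $W^\circ$. It is a dense open subset of a $\PP^r$-bundle over $W^\circ$, so it is smooth and irreducible of dimension $r+w$.

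The monodromy of $X$ contains the monodromy of a single series $|L|$. For $r\ge2$, the latter is the symmetric group $S_d$ by the uniform position theorem \cite[III.1]{acgh}. For $r=1$, it is primitive by the definition of a simple pencil. Now apply Theorem \ref{mainrank}.3 to $V=H^0(K_C)$, using Example \ref{exacan}.2.

2. By Tannenbaum's theorem \cite{tan1, tan2}, for $\delta\ge n\ge2$ and $0\le g\le\pi(\delta,n)$ there is an irreducible nondegenerate curve in $\PP^n$ of degree $\delta$ and geometric genus $g$. Take $\delta=d+w$ and $n=r+w$. Let $C$ be the normalization of this curve, and $L_0$ the hyperplane bundle. The set $L_0-W_w\subset W^r_d(C)$ is irreducible, and has dimension $w$ because $w\le g$. We check that its general member $L$ is simple.

By the trisecant lemma, projecting a nondegenerate curve in $\PP^k$, $k\ge3$, from its general point is birational and lowers the degree by one. So for $r\ge2$ the series $|L|$ contains a base point free birational subseries, and $L$ is simple.

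For $r=1$, the last step projects a plane curve from its general point. An irreducible plane curve has only finitely many centers of projection, on or off the curve, whose monodromy is not the full symmetric group \cite{ps}. Thus $|L|$ contains a base point free pencil $f$ such that $\C(C)/\C(f)$ has no proper intermediate fields. The ratios of sections of $L$ then generate either $\C(f)$, in which case $h^0(L)=2$, or $\C(C)$. In both cases $L$ is simple.

3. The sum \eqref{piw} is the maximum of $l(d-r)-\binom l2(r+w-1)$ over $l\ge0$. For $g>d-r$, only $l\ge2$ can give a value at least $g$. Solving for $w$ yields \eqref{wmax}. Moreover, the term $j=1$ of \eqref{piw} is then positive, so $w\le d-2r<g$ holds automatically.
\end{proof}

\section{Extremal families}

\begin{theor}\label{mainextr}
Let $W\subset W^r_d(C)$ be a simple family of dimension $w$. Assume that $r\ge3$ and $g>\pi(d+w-1,r+w)+1$. Then $W=L_0-W_w$ for a simple line bundle $L_0$ of degree $d+w$ with $h^0(L_0)=r+w+1$.
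\end{theor}

The proof takes four steps. In Subsection 4.1 we show that the space $RT$ is as small as possible. In Subsection 4.2 we deduce that a general divisor of the family lies on a rational normal curve in the canonical space. In Subsection 4.3 we show that these curves sweep out a surface, and in Subsection 4.4 that they cut out $L_0$ on $C$.

The construction of the surface is modeled on the algebraization of webs by Blaschke, Bol and Tr\'epreau \cite{trep}, and on the focal method of Ciliberto and Sernesi \cite{cs}.

\subsection{Numerical consequences}

Put $n:=r+w$. Since $g\ge2$, Theorem \ref{mainbound} gives $d>r$, and our assumption reads
\begin{equation}\label{near}
g>d-r+\sum_{j\ge1}\bigl(d-r-1-j(n-1)\bigr)_+ .
\end{equation}
A termwise comparison shows that the right hand side is at least $\pi(d+w+1,n+1)$, which in turn is at least $\pi(d+w,n+1)$. Therefore
\begin{equation}\label{toolarge}
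g>\pi(d+w+1,n+1)\ge\pi(d+w,n+1).
\end{equation}
By Theorem \ref{mainbound}, this forces $h^0(L)=r+1$ for general $L\in W$. Let $W^\circ$ and $X$ be as in the proof of that theorem, and take $V=H^0(K_C)$.

If $\kappa_1\ge\min(d,r+n)$, then parts 1 and 2 of Theorem \ref{mainrank} contradict \eqref{near}. Hence
$$\kappa_1=r+n-1\le d-1.$$

Suppose that $r+n=d$. Then \eqref{piw} and \eqref{near} give $g=d-r+1=n+1$. For general $L\in W$, the bundle $K_C-L$ is effective of degree $w$. So $W=K_C-W_w$, and the theorem holds with $L_0=K_C$. From now on, we assume
\begin{equation}\label{critical}
\kappa_1=r+n-1\le d-2 .
\end{equation}

\subsection{Rational normal curves through the divisors}

Call an $a$-dimensional subspace of $\K^d$ {\it uniform} if any $a$ coordinates are independent on it. The orthogonal complement of a uniform subspace is uniform. The following version of Castelnuovo's lemma is due to Mirandola and Z\'emor \cite{mz}. We prove it in the form we need.

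\begin{lemma}\label{vosper}
Let $\K$ be an infinite field, and let $A,B\subset\K^d$ be uniform subspaces of dimensions $a,b\ge2$ with $\dim AB=a+b-1\le d-2$. Then there are distinct $\tau_i\in\K$ and nonzero $\gamma_i,\delta_i\in\K$ such that
$$A=\{(\gamma_i\,p(\tau_i))_i\mid\deg p<a\},\qquad B=\{(\delta_i\,q(\tau_i))_i\mid\deg q<b\},$$
where $p$ and $q$ are polynomials.
\end{lemma}

\begin{proof}
Among any $a+b-1$ coordinates, we can annihilate all but a prescribed one by a product of a vector in $A$ and a vector in $B$. So $AB$ is uniform.

Let first $d=a+b+1$. The uniform plane $(AB)^\perp$ has a basis $\nu,\nu\tau$, where the $\nu_i$ are nonzero and the $\tau_i$ are distinct. Since $\nu(B+\tau B)\subset A^\perp$, we have $\dim(B+\tau B)\le b+1$. Put $B_l:=\{y\mid y,\tau y,\dots,\tau^ly\in B\}$. Then $B_{l+1}$ is the kernel of the map $B_l\to(B+\tau B)/B$, $y\mapsto\tau^{l+1}y$. Hence $B_{b-1}$ contains a vector $\delta\ne0$.

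If $\delta,\tau\delta,\dots,\tau^{b-1}\delta$ were dependent, then $\delta$ would have fewer than $b$ nonzero coordinates. Their span would then contain a vector with a single nonzero coordinate, which is impossible in $B$. So they form a basis of $B$, and all $\delta_i$ are nonzero by uniformity. The same argument with the same $\tau$ applies to $A$.

For general $d$, regard the coordinates as points $\alpha_i\in\PP(A^*)$ and $\beta_i\in\PP(B^*)$. The claim is that there are parametrized rational normal curves $\alpha,\beta$ and nodes $\tau_i$ with $\alpha(\tau_i)=\alpha_i$ and $\beta(\tau_i)=\beta_i$. We have proved this for each set of indices $\{1,\dots,a+b,l\}$. Normalize the first three nodes by a M\"obius transformation. A rational normal curve in $\PP^k$ is determined by $k+3$ of its points, so $\alpha$ and $\beta$ no longer depend on $l$. This gives all the nodes. They are distinct because the $\alpha_i$ are, and one more M\"obius transformation makes them finite.
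\end{proof}

Let $U\subset C^d$ be the preimage of $X$. It is irreducible, because the monodromy of $X$ is $S_d$. This group permutes the vanishing loci of the Pl\"ucker coordinates of $R$ transitively, so none of these coordinates vanishes identically on $U$. The same holds for $T$. By \eqref{critical}, Lemma \ref{vosper} applies to $R$ and $T$ over the field $\C(U)$.

After shrinking $U$, we get regular functions $\tau_i,\gamma_i,\delta_i$ on it, with the $\tau_i$ everywhere distinct and $\gamma_i,\delta_i$ nowhere zero, such that
\begin{equation}\label{moments}
\sum_i\gamma_i\tau_i^l\,\Phi(x_i)=0\ \ (0\le l<r),\qquad \partial_v(t\circ x_i)=\delta_i\,q_v(\tau_i).
\end{equation}
Here $v\mapsto q_v$ is an isomorphism from $T_uU$ to the space of polynomials of degree less than $n$. Define the vector polynomial
$$P(u,z):=\sum_i\gamma_i\,\Phi(x_i)\prod_{l\ne i}(z-\tau_l).$$
Expanding $\sum_i\gamma_i\Phi(x_i)/(z-\tau_i)$ at infinity and using \eqref{moments}, we see that $P$ has degree at most $e:=d-r-1$ in $z$. Furthermore,
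\begin{equation}\label{interp}
P(u,\tau_i)=\lambda_i\,\Phi(x_i)
\end{equation}
for nowhere zero functions $\lambda_i$, and the vectors $\Phi(x_i)$ span a space of dimension $d-r=e+1$.

Let $\varphi:C\to\PP^{g-1}$ be the canonical map, and $D=\sum_i x_i$. We have shown that $P(u,\cdot)$ parametrizes a rational normal curve $H_u$ of degree $e$ in the span of $\varphi(D)$. It passes through the $d\ge e+3$ distinct points $\varphi(x_i)$, so it depends only on $D$.

\subsection{The curves sweep out a surface}

This is the step that needs $r\ge3$.

\begin{lemma}\label{focal}
Let $u\in U$, $v\in T_uU$ and $z_0\in\C$. If $q_v(z_0)=0$, then $\partial_vP(u,z_0)$ is a linear combination of $P(u,z_0)$ and $\partial_zP(u,z_0)$.
\end{lemma}

\begin{proof}
Differentiating \eqref{interp} along $v$, we obtain at the point $(u,\tau_i)$
$$\partial_vP+(\partial_v\tau_i)\,\partial_zP=\frac{\partial_v\lambda_i}{\lambda_i}\,P+\lambda_i\delta_i\,q_v(\tau_i)\,\Phi'(x_i).$$
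This proves the lemma when $z_0$ is one of the $\tau_i$.

For a covector $\omega$, put $p_\omega(z):=\langle\omega,P(u,z)\rangle$. Every polynomial of degree at most $e$ has this form. For arbitrary $z_0$, write $q_v=(z-z_0)a(z)$, and take any $\omega$ annihilating $P(u,z_0)$ and $\partial_zP(u,z_0)$. Then $p_\omega=(z-z_0)^2b(z)$, possibly with $b=0$. We must show that $\omega$ annihilates $\partial_vP(u,z_0)$.

Include $v$ and $\omega$ in families $v(\zeta)$ and $\omega(\zeta)$, polynomial in $\zeta$ of degrees at most 1 and 2 respectively, such that
$$v(z_0)=v,\quad q_{v(\zeta)}=(z-\zeta)a(z),\qquad \omega(z_0)=\omega,\quad p_{\omega(\zeta)}=(z-\zeta)^2b(z).$$
The polynomial
$$\Theta(\zeta):=\bigl\langle\omega(\zeta),\ \partial_{v(\zeta)}P(u,\zeta)\bigr\rangle$$
has degree at most $e+3=d-r+2<d$. By the case already proved, it vanishes at $\tau_1,\dots,\tau_d$. So $\Theta=0$, and in particular $\Theta(z_0)=0$.
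\end{proof}

By this lemma, the map $U\times\PP^1\to\PP^{g-1}$ defined by $P$ has rank at most 2. The closure $S$ of its image is irreducible and contains $\varphi(C)$ and all the curves $H_u$. Since $g>d-r$, the curve $H_u$ does not span $\PP^{g-1}$, and thus differs from $\varphi(C)$. Hence $S$ is a surface.

\subsection{Proof of Theorem \ref{mainextr}: the line bundle $L_0$}

Let $\rho:\tilde S\to S$ be a resolution of singularities. The rational map $U\times\PP^1\dashrightarrow\tilde S$ is defined outside codimension 2, so it becomes a morphism after shrinking $U$. We get a family of smooth rational curves $\tilde H_u\subset\tilde S$, each mapping isomorphically onto $H_u$. For general $u$, the curve $\tilde H_u$ is the strict transform of $H_u$, and so depends only on $D$.

\vspace{1ex}

i. {\it The canonical map lifts to $\tilde S$.} Sending $(D,x)$ to the point of $\tilde H_u$ over $\varphi(x)$ defines a rational map from the incidence variety $I$ to $\tilde S$. The fiber of $I$ over a general $x\in C$ is irreducible, being open in a $\PP^{r-1}$-bundle over $W^\circ$. It is mapped into the finite set $\rho^{-1}(\varphi(x))$, hence to a point. So the map factors through a morphism $\iota:C\to\tilde S$. We have $\rho\circ\iota=\varphi$, and $\iota(D)\subset\tilde H_u$ for general $u$.

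ii. {\it The curves $\tilde H_u$ are linearly equivalent.} The Albanese map of $\tilde S$ contracts every $\tilde H_u$. It also contracts $\iota(C)$, because the projection $(x_1,x_2):U\to C^2$ is dominant. The curves $\tilde H_u$ meet $\iota(C)$ and cover a dense subset of $\tilde S$, so the Albanese map is constant. Thus algebraically equivalent divisors on $\tilde S$ are linearly equivalent.

iii. {\it The bundle $L_0:=\iota^*\O(\tilde H_u)$ is simple.} For general $u$, write $\iota^*\tilde H_u=D+G$, where $G$ is effective of some degree $k$. A holomorphic form vanishing on $D$ defines a hyperplane containing $H_u$, so it vanishes on $D+G$. Therefore $h^1(D+G)=h^1(D)$, and
$$\deg L_0=d+k,\qquad h^0(L_0)=r+k+1.$$
In particular, $G$ imposes independent conditions on $|L_0|$, so it contains no base point. Since $|D|+G\subset|L_0|$, there are no other base points, and $|L_0|$ is birational.

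iv. {\it We have $k=w$.} By (ii), $L_0$ does not depend on $u$. So $W\subset L_0-W_k$, and $k\ge w$. Castelnuovo's bound for $L_0$ gives $g\le\pi(d+k,r+k)$, which contradicts \eqref{toolarge} if $k>w$. Hence $k=w$, and comparing dimensions gives $W=L_0-W_w$. $\hfill\square$

\section{Excess secant planes}

We return to an arbitrary $m$-dimensional space $V$, and make no assumption on the monodromy. It is replaced by the choice of a suitable subfamily.

\begin{theor}\label{mainsec}
Let $X\subset C^{(k)}$ be an irreducible subvariety of dimension $n$ whose general member is a circuit. Then $n\le k/2$ or $n\le2k-1-m$.
\end{theor}

\begin{proof}
Near a general point $D=\sum_{i=1}^s m_ix_i$, the variety $X$ is a deformation $(U,o)$ of $D$ as in Definition \ref{defRT}, with $\dim T=n$. A circuit has corank 1, so there is a relation \eqref{relation} that is nonzero at $o$. By the minimality of $D$, its leading vector has no zero coordinates. Hence $\dim RT\ge n$, and Proposition \ref{rankstep} gives
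$$\rk M(D+\bar D)\le(k-1)+(s-n)\le2k-1-n.$$
So it is enough to prove that $V(-D-\bar D)=0$ when $n>s/2$.

For $Q\subset\{1,\dots,s\}$, let $\rk Q$ be the rank of the differentials $d(t\circ x_i)$, $i\in Q$. As $D$ is general, these ranks are constant on $U$. Choose $Q$ maximal by inclusion among the sets with $|Q|\ge2\rk Q$; the empty set is one of them. Since $s<2n$, the complement $J$ of $Q$ is nonempty.

Let $U'\subset U$ be the submanifold through $o$ on which the points $x_i$, $i\in Q$, are constant. Denote by $\ell_i$ the restriction of $d(t\circ x_i)$ to $T_oU'$. For nonempty $J'\subset J$, the maximality of $Q$ implies
\begin{equation}\label{half}
\dim\langle\ell_i\mid i\in J'\rangle=\rk(Q\cup J')-\rk Q>|J'|/2 .
\end{equation}

It follows that the squares $\ell_i^2$, $i\in J$, are linearly independent. Indeed, suppose that $\sum_{i\in J'}a_i\ell_i^2=0$ with all $a_i\ne0$. Then the image of $T_oU'$ in $\C^{J'}$ is isotropic for a nondegenerate quadratic form, contrary to \eqref{half}. In other words, the image $T'$ of $T_oU'$ in $\C^J$ satisfies $(T')^2=\C^J$. It contains a vector with no zero coordinates, so $(T')^j=\C^J$ for all $j\ge2$.

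Now put $V':=V(-\sum_{i\in Q}m_ix_i)$ and $D':=\sum_{i\in J}m_ix_i$. For $\phi\in V'$, the terms of \eqref{relation} with $i\in Q$ vanish on $U'$. So we get a relation for $V'$ and the deformation of $D'$ over $U'$, again with no zero coordinates in the leading vector. By Proposition \ref{rankstep}, the spaces $V'(-D'-j\bar D')$ coincide for all $j\ge1$, and hence are zero. The first of them contains $V(-D-\bar D)$.
\end{proof}

\begin{cor}\label{cormm}
Let $Z$ be an irreducible component of the locus of dependent divisors in $C^{(k)}$. If its codimension $c$ is less than the expected value $m-k+1$, then $Z=Y+C^{(k-l)}$, where $l\le2c$ and $Y\subset C^{(l)}$ is an irreducible subvariety whose general member is a circuit.
\end{cor}

\begin{proof}
A divisor is dependent if and only if it contains a circuit. So $Z=Y+C^{(k-l)}$, where $Y$ is a component of the closure of the set of circuits of some degree $l\le k$. We have $\dim Y=l-c>2l-1-m$. Theorem \ref{mainsec} then gives $l-c\le l/2$.
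\end{proof}

\begin{cor}\label{corh}
Let $h_a$ be the complete homogeneous symmetric polynomial of degree $a$ in $N$ variables, and let $a_1,\dots,a_c$ be distinct positive integers. The set $\{h_{a_1}=\dots=h_{a_c}=0\}\subset\C^N$ has dimension at most $\max(N-c,\lfloor N/2\rfloor)$. In particular, these polynomials form a regular sequence if $N\ge2c-1$.
\end{cor}

\begin{proof}
Let $V$ be spanned by $1,t,\dots,t^{N-2}$ and the monomials $t^{N-1+a_i}$, so that $m=N-1+c$. By Hermite interpolation, no divisor of degree less than $N$ on the affine line is dependent. The divided difference with the nodes $x_1,\dots,x_N$ annihilates $1,\dots,t^{N-2}$ and sends $t^{N-1+a}$ to $h_a(x)$. So $\sum_i x_i$ is a circuit for every common zero $x$ of the $h_{a_i}$. Apply Theorem \ref{mainsec} with $k=N$.
\end{proof}

\begin{rem}
For even $N$, all $h_a$ of odd degree vanish at the points $(y_1,-y_1,\dots,y_{N/2},-y_{N/2})$. Hence neither the term $k/2$ in Theorem \ref{mainsec} nor the condition $N\ge2c-1$ in Corollary \ref{corh} can be improved.
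\end{rem}

\end{document}
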